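\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal Circuits with Free Linear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of nonlinear gates needed to compute
the hardest map $\FF_p^n\to\FF_p^m$ when affine operations are free. For
$m=o(p^n)$, the parameter count is attained over every finite set of
gates. In particular, $(1+o(1))\sqrt{m2^n}$ AND gates suffice, which
closes the gap left by Boyar and Find. Our method also applies to gates
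that grow with $n$. It evaluates every $n$-bit S-box with
$(1+o(1))\sqrt{2^n/n}$ nonlinear multiplications in $\FF_{2^n}$. This meets
the lower bound of Coron, Roy and Vivek, and it is half the cost of their
heuristic algorithm.
\end{abstract}

\noindent{\bf Keywords:} multiplicative complexity, Shannon function,
S-box, masking, finite field

\section{Introduction}

Fix a prime $p$ and let $K=\FF_p$. A {\em gate} is a map $G:K^A\to K^B$
that is not affine. A {\em circuit} with input $x\in K^n$ is a sequence of
gates, each applied to an affine function of $x$ and of the outputs of the
earlier gates. The result of the circuit is an affine function of $x$ and of
all gate outputs. Only the gates are counted. We write $L_G(n,m)$ for the least
$t$ such that every map $f:K^n\to K^m$ has a circuit with at most $t$ copies of $G$.

Constants are free, so we always assume $G(0)=0$. The nonlinear part of $G$
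is recorded by
\begin{equation}\label{eq:delta}
\Delta(u,v)\,=\,G(u+v)-G(u)-G(v).
\end{equation}
The {\em radical} $R_G$ consists of all $u\in K^A$ with $\Delta(u,v)=0$ for
every $v$. It is closed under addition, so it is a subspace. Let
$S_G\subseteq K^B$ be the span of the values of $\Delta$. The
{\em input rank} and the {\em output rank} of $G$ are the positive integers
\[
a=\operatorname{codim}R_G\qquad\text{and}\qquad b=\dim S_G .
\]

\begin{example}[Multiplication]\label{ex:mult}
Identify $K^\lambda$ with the field $\FF_{p^\lambda}$, and let $G(x,y)=xy$.
Then $\Delta((x,y),(x',y'))=xy'+x'y$, so $a=2\lambda$ and $b=\lambda$.
For $\lambda=1$ we call this gate a {\em product}. If also $p=2$, it is the
AND gate.
\end{example}

A circuit with $t$ copies of $G$ has about $abt^2/2$ coefficients, while the
table of $f$ has $mp^n$ entries. The expected complexity is therefore
\begin{equation}\label{eq:main}
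L_G(n,m)\,=\,(1+o(1))\sqrt{\frac{2mp^n}{ab}} .
\end{equation}
The lower bound in (\ref{eq:main}) comes from counting. The problem is the
upper bound, which requires nearly every coefficient of the circuit to store
one entry of the table.

We prove (\ref{eq:main}) for every fixed gate and all $m=o(p^n)$, and also for
large classes of gates that depend on $n$. Two instances have been studied in
cryptography, where linear operations are much cheaper than nonlinear ones.
For AND gates, the best bound that we know in the literature is
$(2.5+o(1))\sqrt{m2^n}$, with $2$ in place of $2.5$ for special values of $m$
\cite{BF}. We obtain the optimal constant $1$. For multiplication in
$\FF_{2^n}$ and $m=n$, there is a proved bound $O(2^{n/2})$ \cite{CGPQR} and
a heuristic bound of about $2\sqrt{2^n/n}$ \cite{CRV}. We show that the true value is
\begin{equation}\label{eq:sbox}
\sqrt{2^n/n}\,+\,O\bigl(n^{1/3}2^{n/3}\bigr).
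\end{equation}

Section~\ref{sec2} describes these problems and the earlier work on them.
Section~\ref{sec3} contains the lower bound. In Section~\ref{sec4} we give the
construction on which all our upper bounds rest. It divides the table into
cells, one for each gate, and fits the cells in a triangular order.
Section~\ref{sec5} treats quadratic gates. Theorem~\ref{thm:quadratic} gives
(\ref{eq:main}) for them with an explicit error term, and it implies
(\ref{eq:sbox}). In Section~\ref{sec6} we remove the restriction on the degree
(Theorem~\ref{thm:general}), and we find the constant for any finite set of
weighted gates (Theorem~\ref{thm:basis}). Two gates together can be
asymptotically cheaper than either one alone.

We write $[k]=\{1,\ldots,k\}$. Limits are taken as $n\to\infty$. Constants in
$O(\cdot)$ depend only on $p$, unless we say otherwise.

\section{Classical Gates}\label{sec2}

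Several complexity measures in the literature are instances of our model.
The oldest is the multiplicative complexity of Boolean functions.

\begin{example}[AND gates]\label{ex:and}
Let $p=2$ and $G(x,y)=xy$. Nechiporuk \cite{Nec} proved in 1962 that
$L_G(n,1)=(1+o(1))2^{n/2}$. Boyar and Find \cite{BF} studied maps with many
outputs. For $m\le 2^n$ and large $n$, they showed that
\[
\sqrt{m2^n}-2n-m/2\,\le\,L_G(n,m)\,\le\,(2.5+o(1))\sqrt{m2^n},
\]
where the error term tends to zero as $m$ grows. Their constant drops to $2$
when $m2^n$ is a power of $4$. Corollary~\ref{cor:mult} closes this gap for
all $m=o(2^n)$.
\end{example}

\begin{example}[Masking]\label{ex:mask}
An $n$-bit {\em S-box} is a map $\FF_{2^n}\to\FF_{2^n}$. The cost of protecting
it against side-channel attacks is governed by the number of field
multiplications in its evaluation \cite{CGPQR}. Additions, squarings and
multiplications by constants are not counted. Together with constants,
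these operations generate exactly the $\FF_2$-affine maps. Hence the worst
case is $L_G(n,n)$ for the gate in Example~\ref{ex:mult} with $p=2$ and $\lambda=n$.

Coron, Roy and Vivek \cite{CRV} proved a lower bound asymptotic to
$\sqrt{2^n/n}$. Their algorithm uses about twice as many multiplications,
under the unproved assumption that a certain random linear system has full
rank. It was extended to other $\lambda$ in \cite{GRVV}. We use a different
circuit, and we do not decide that assumption. Packing the AND gates of
\cite{BF} into field multiplications, with the embeddings of \cite{CCXY},
offers another route to the right order of magnitude, but it loses a constant factor.
\end{example}

\begin{example}[Gates of low degree]\label{ex:low}
Carlet, Prouff, Rivain and Roche \cite{CPRR} proposed to decompose an S-box into
maps $\FF_2^n\to\FF_2^n$ of small algebraic degree. Here a different map may
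be used at each gate. Corollary~\ref{cor:low} gives the asymptotic number of
maps needed.
\end{example}

Nechiporuk's theorem is the closest earlier result. We rely on \cite{BF} for
its statement, and we have not consulted the original proof. The principle of
building a circuit in many levels, each reusing the gates below it, is known
from the theory of asymptotically optimal synthesis. See Sergeev \cite{Ser}
for circuits of unbounded fan-in. We claim no novelty for that principle, nor
for a single output with AND gates. Our contribution is a construction that
is optimal for many outputs and arbitrary gates. Its proof is self-contained.

\section{Counting}\label{sec3}

This section adapts the counting arguments in \cite{BF,BPP,CRV} to arbitrary gates.

\begin{lemma}\label{lem:count}
Fix gates $G_1,\ldots,G_t$ with ranks $(a_i,b_i)$. The circuits that use these
gates in this order compute at most $p^D$ maps $K^n\to K^m$, where
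\begin{equation}\label{eq:D}
D\,=\,\sum_{j<i}b_ja_i\,+\,(n+1)\sum_i a_i\,+\,m\Bigl(n+1+\sum_i b_i\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a gate $G$, choose complements $K^A=U\oplus R_G$ and $K^B=S_G\oplus S'$.
We have $G(u+u')=G(u)+G(u')$ for $u\in U$ and $u'\in R_G$. The restriction of
$G$ to $R_G$ is additive, and so is the $S'$-component of $G$. Additive maps
are linear, since $K$ is a prime field. Thus $G$ can be replaced by its
component $U\to S_G$, at the price of linear operations only. We may therefore
assume that $G_i$ maps $K^{a_i}$ to $K^{b_i}$. Now $D$ is the number of
coefficients in the affine functions that define the circuit.
\end{proof}

The following two quantities are used from now on:
\begin{equation}\label{eq:Teps}
T=\sqrt{mp^n}\qquad\text{and}\qquad \eps=T^{-1/3}+(m/T)^{1/2}.
\end{equation}
We have $\eps\to0$ if and only if $m=o(p^n)$. If $\eps\le1$, then
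\begin{equation}\label{eq:range}
m\,\le\,\eps^2T\,\le\,T\,\le\,p^n\qquad\text{and}\qquad
\eps^2T\,\ge\,T^{1/3}\,\ge\,\max\{1/\eps,\;p^{n/6}\}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $G$ have ranks $(a,b)$, and suppose $\delta=(a+b)\eps\le1$. All but a
fraction $p^{-\delta T^2}$ of the maps $K^n\to K^m$ require at least
$(1-O(\delta))\,T\sqrt{2/(ab)}$ copies of $G$.
\end{proposition}

\begin{proof}
Put $t_0=T\sqrt{2/(ab)}\le\sqrt2\,T$. By (\ref{eq:range}), both $m$ and $n+1$
are $O(\eps T)$. For a circuit with $t\le t_0$ gates, (\ref{eq:D}) gives
$D\le(t/t_0)^2T^2+C\delta T^2$ with a constant $C$. If
$0\le t\le(1-(C+1)\delta)t_0$, then $D\le T^2-\delta T^2$. Shorter circuits can be
padded to length $t$, and there are $p^{T^2}$ maps in total.
\end{proof}

\section{Synthesis}\label{sec4}

Our circuits use a small number of auxiliary products. The next lemma shows
that any gate can supply these.

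\begin{lemma}\label{lem:product}
For any gate $G$, a product can be computed with at most $3\cdot2^{2p-4}$ copies of $G$.
\end{lemma}

\begin{proof}
Choose $u,v$ and a linear form $\ell$ with $\ell(\Delta(u,v))\neq0$. The
function $g(x,y)=\ell(G(xu+yv))$ on $K^2$ is not affine. Write it as a
polynomial with exponents below $p$. Its degree $d$ satisfies
$2\le d\le2p-2$. Taking the finite difference in a variable that occurs in
the leading form lowers the degree by exactly one. After $d-2$ steps we reach a
polynomial $\tilde g$ of degree two, which is a linear combination of at most
$2^{d-2}$ translates of $g$. The expression
$\tilde g(z+z')-\tilde g(z)-\tilde g(z')+\tilde g(0)$ is a nonzero bilinear
form. Its value at $z=xz_0$ and $z'=yz_0'$, for suitable $z_0,z_0'\in K^2$, is $xy$.
\end{proof}

We say that a gate $G:K^A\to K^B$ {\em reads $\rho$ digits} if there exist
vectors $s_1,\ldots,s_\rho\in K^A$ and linear forms $\ell_1,\ldots,\ell_\rho$
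on $K^B$ such that the following map is surjective:
\begin{equation}\label{eq:read}
K^A\to K^\rho,\qquad
\alpha\,\mapsto\,\bigl(\ell_c(\Delta(\alpha,s_c))\bigr)_{c\in[\rho]} .
\end{equation}
This means that any $\rho$ digits can be encoded in one input $\alpha$, and
that shifting the input by $s_c$ retrieves the $c$th digit.

\begin{theorem}\label{thm:synthesis}
Let $G_1,\ldots,G_P$ be gates, where $G_i$ reads $\rho_i\ge1$ digits and has output
rank $b_i$. Let $M=mp^h$ with $0\le h\le n$, and let $g_i=Mk_i$ for positive
integers $k_i$. Assume that all these integers have $O(n)$ digits, and that
\begin{equation}\label{eq:capacity}
\sum_{j<i}(b_jg_j)(\rho_ig_i)\,\ge\,mp^n .
\end{equation}
Then every map $f:K^n\to K^m$ has a circuit that consists of $g_i$ copies of
$G_i$, for $i\in[P]$, and
\begin{equation}\label{eq:overhead}
O\Bigl(Pn^2+\sum_{i=1}^P(\rho_i+b_i)(M+k_i)\Bigr)
\end{equation}
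additional products.
\end{theorem}

The table will be arranged as a staircase of rows and columns. Once the
indicator functions of some rows are available, any function supported on these
rows is free. Each copy of $G_i$ does two jobs. It retrieves $\rho_i$ digits from
every available row, and it creates the indicators of $b_i$ new rows. The new
indicators may be wrong on the columns treated so far, but they are not needed there.

\begin{proof}
{\em Step 1: The staircase.}
Split the input as $x=(x',x'')$ with $x''\in K^h$. It suffices to compute
\[
F(x')=\bigl(f(x',z)\bigr)_{z\in K^h}\in K^M,
\]
and then to select the block indexed by $x''$.

The {\em rows} and the {\em columns} of level $i$ are the elements of
\[
Y_i=\{i\}\times[M]\times[k_i]\times[b_i]\qquad\text{and}\qquad
C_i=\{i\}\times[k_i]\times[\rho_i].
\]
Put $Y_{<i}=Y_1\cup\cdots\cup Y_{i-1}$. An {\em address of level $i$} is a pair
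in $C_i\times Y_{<i}$. So the row of an address has lower level than its
column. The set $\Omega$ of all addresses satisfies
\[
|\Omega|\,=\,\sum_{j<i}(b_jMk_j)(\rho_ik_i)\,\ge\,mp^n/M\,=\,p^{n-h},
\]
by (\ref{eq:capacity}). Read $x'$ as an integer in base $p$, and identify it
with the address at that position in the lexicographic order on $\Omega$,
counting from zero. We extend $F=(F_1,\ldots,F_M)$ by zero to all of $\Omega$.

\smallskip
{\em Step 2: Auxiliary indicators.}
We compute three families of $0$-$1$ functions of the address:
\begin{align*}
\chi_{i\kappa c}=1&\iff\text{the column is }(i,\kappa,c),\\
\xi_{i\mu r}=1&\iff\text{the row is }(i,\mu,\kappa,r)\text{ for some }\kappa,\\
\eta_{i\kappa r}=1&\iff\text{the row is }(i,\mu,\kappa,r)\text{ for some }\mu.
\end{align*}
Any function of $O(1)$ digits costs $O(1)$ products. Hence a comparison or an
arithmetic operation on integers with $O(n)$ digits costs $O(n^2)$ products.
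Comparing $x'$ with $P$ thresholds gives the indicators of its level. The offset
and the side lengths of that level are linear in these indicators, digit by
digit. One subtraction and two divisions with remainder now give the column and
the position of the row. Repeating the procedure gives the four coordinates
of the row. With $O(1)$ more operations we find, for each of the three families,
the position of the member that equals $1$. The cost so far is $O(Pn^2)$.

From the digits of an integer below $Z$ one gets the indicators of all its $Z$
possible values with $O(Z)$ products. Namely, the indicator of a string of digits
is the indicator of its last digit times that of the remaining string. The three
families have $\sum_i(\rho_ik_i+b_iM+b_ik_i)$ members, so their cost is within
(\ref{eq:overhead}). In the same way, the selection of $f(x)$ from $F(x')$
costs $O(p^h)+M=O(M)$ products.

\smallskip
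{\em Step 3: The gates.}
For $i=1,\ldots,P$ in turn, we construct functions $I_y$ for $y\in Y_i$ such that
\begin{equation}\label{eq:invariant}
\text{on all addresses of level $>i$, the function $I_y$ is the indicator of the row $y$.}
\end{equation}
Suppose this has been done for all levels below $i$. Write $G=G_i$, and take
$s_c,\ell_c$ as in (\ref{eq:read}). Choose $u_r,v_r$ for $r\in[b_i]$ such that the
vectors $\Delta(u_r,v_r)$ form a basis of $S_G$. Extend the dual basis to linear
forms $\varphi_r$ on the target of $G$. Since (\ref{eq:read}) is surjective,
for all $\mu\in[M]$, $\kappa\in[k_i]$ and $y\in Y_{<i}$ there is a constant vector
$\alpha_{\mu\kappa}(y)$ with
\begin{equation}\label{eq:encode}
\ell_c\bigl(\Delta(\alpha_{\mu\kappa}(y),s_c)\bigr)\,=\,F_\mu\bigl((i,\kappa,c),y\bigr)
\qquad\text{for all }c\in[\rho_i].
\end{equation}

We spend one copy of $G$ on each of the $g_i$ pairs $(\mu,\kappa)$. Its input is
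the sum of
\[
z_1=\sum_{y\in Y_{<i}}I_y\,\alpha_{\mu\kappa}(y),\qquad
z_2=\sum_c\chi_{i\kappa c}\,s_c,\qquad
z_3=\sum_r\xi_{i\mu r}\,u_r,\qquad
z_4=\sum_r\eta_{i\kappa r}\,v_r .
\]
Let $\tilde z_\nu$ be obtained from $z_\nu$ by applying $G$ to each constant
vector in the sum. For instance, $\tilde z_2=\sum_c\chi_{i\kappa c}\,G(s_c)$. All
$z_\nu$ and $\tilde z_\nu$ are linear in functions that we already have. Thus one
gate computes
\begin{equation}\label{eq:E}
E_{\mu\kappa}\,=\,G(z_1+z_2+z_3+z_4)-\tilde z_1-\tilde z_2-\tilde z_3-\tilde z_4 .
\end{equation}

Consider an address of level $\ge i$. By induction, every $I_y$ in $z_1$ is the
correct indicator there. In each of the four sums, at most one coefficient is
$1$ and the others are $0$. As $G(0)=0$, this implies $\tilde z_\nu=G(z_\nu)$.
There are two cases.
\begin{itemize}
\item[(a)] The address has level $i$. Its row $y$ lies in $Y_{<i}$, so
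$z_3=z_4=0$ and $E_{\mu\kappa}=\Delta(z_1,z_2)$. This equals
$\Delta(\alpha_{\mu\kappa}(y),s_c)$ if the column is $(i,\kappa,c)$. It is zero
if the column is $(i,\kappa',c)$ with $\kappa'\ne\kappa$.
\item[(b)] The address has level $>i$. Then $z_2=0$. If the row lies in $Y_{<i}$,
then $z_3=z_4=0$ and $E_{\mu\kappa}=0$. Otherwise $z_1=0$ and
$E_{\mu\kappa}=\Delta(z_3,z_4)$. This equals $\Delta(u_r,v_r)$ if the row is
$(i,\mu,\kappa,r)$ for some $r$. For all other rows it is zero, because
$z_3=0$ or $z_4=0$.
\end{itemize}
We define $I_{(i,\mu,\kappa,r)}=\varphi_r(E_{\mu\kappa})$. By (b), these functions
satisfy (\ref{eq:invariant}). We also record the functions
\[
\theta_{ir}\,=\,\sum_{\kappa,c}\chi_{i\kappa c}\;\ell_c\bigl(\Delta(u_r,v_r)\bigr)
\qquad\text{for }r\in[b_i].
\]
They are free, and they vanish on all addresses whose level differs from $i$.

\smallskip
{\em Step 4: The outputs.} We claim that
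\begin{equation}\label{eq:output}
F_\mu\,=\,\sum_{i=1}^P\sum_{r=1}^{b_i}\,\theta_{ir}\cdot
\Bigl(\sum_{\kappa=1}^{k_i}I_{(i,\mu,\kappa,r)}\Bigr)\qquad\text{for }\mu\in[M].
\end{equation}
Evaluate the right side at an address $((i,\kappa,c),y)$. Only level $i$
contributes. By (a), the sum in parentheses equals $\varphi_r(w)$, where
$w=\Delta(\alpha_{\mu\kappa}(y),s_c)$. Since $w\in S_{G_i}$, we have
$w=\sum_r\varphi_r(w)\Delta(u_r,v_r)$. The right side of (\ref{eq:output}) is
therefore $\ell_c(w)$, and the claim follows from (\ref{eq:encode}). Computing
(\ref{eq:output}) for all $\mu$ takes $M\sum_ib_i$ products, which is within (\ref{eq:overhead}).
\end{proof}

\begin{example}[Products]
For $G(x,y)=xy$ on $K^2$, take $s_1=v_1=(0,1)$ and $s_2=u_1=(1,0)$. Write
$z_1=(\alpha_1,\alpha_2)$, and drop the indices $i,\mu,\kappa,r$. On addresses of
level $\ge i$, equation (\ref{eq:E}) reads
\[
(\alpha_1+\chi_2+\xi)(\alpha_2+\chi_1+\eta)-\alpha_1\alpha_2
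\,=\,\chi_1\alpha_1+\chi_2\alpha_2+\xi\eta .
\]
The term $\alpha_1\alpha_2$ is free because it is a function of the old rows.
The first two terms on the right retrieve table entries, and the third is a new
row indicator. Storing data in both factors and subtracting their product is
Winograd's trick for inner products \cite{Win}.
\end{example}

We now choose the parameters for the case when all levels use the same gate.

\begin{proposition}\label{prop:upper}
Let $G$ read $\rho\ge1$ digits and have output rank $b$. Suppose
$\delta=(\rho+b)\eps\le1$, and put $t_0=T\sqrt{2/(\rho b)}$. Then every map
$K^n\to K^m$ has a circuit with at most $(1+4\delta)t_0$ copies of $G$ and
$O(\delta t_0)$ products.
\end{proposition}

\begin{proof}
By (\ref{eq:range}), there is an integer $M=mp^h$ with $0\le h\le n$ and
\begin{equation}\label{eq:M}
\eps^2T/p\,<\,M\,\le\,\eps^2T .
\end{equation}
It satisfies $1/M=O(\eps)$ and $n^2=O(M)$. Apply Theorem~\ref{thm:synthesis} with
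\[
P=\lceil1/\delta\rceil+1\le3/\delta\qquad\text{and}\qquad
k_1=\cdots=k_P=k=\Bigl\lceil\frac{t_0}{(P-1)M}\Bigr\rceil .
\]
The left side of (\ref{eq:capacity}) is $\rho b(Mk)^2P(P-1)/2\ge\rho b\,t_0^2/2=T^2$,
as required. Since $t_0\ge T/(\rho+b)$, we have $\delta t_0\ge\eps T$, and so
\begin{equation}\label{eq:PM}
(\rho+b)PM\,\le\,3M/\eps\,\le\,3\eps T\,\le\,3\delta t_0 .
\end{equation}
The number of copies of $G$ is $PMk\le t_0P/(P-1)+PM\le(1+4\delta)t_0$. In
particular, $(\rho+b)Pk\le5(\rho+b)t_0/M=O(\delta t_0)$. The other terms in
(\ref{eq:overhead}) are $O(\delta t_0)$ by (\ref{eq:PM}) and $n^2=O(M)$.
\end{proof}

\section{Quadratic Gates}\label{sec5}

A gate is {\em quadratic} if its coordinates are polynomials of degree at most
two. For such gates our two bounds agree. The next theorem is uniform in $G$, so
the gate may depend on $n$.

\begin{theorem}\label{thm:quadratic}
Let $G$ be a quadratic gate with ranks $(a,b)$, and suppose that
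\[
\delta\,=\,(a+b)\Bigl((mp^n)^{-1/6}+(m/p^n)^{1/4}\Bigr)\,\le\,1 .
\]
Then $L_G(n,m)=(1+O(\delta))\sqrt{2mp^n/(ab)}$.
\end{theorem}

\begin{proof}
The map $\Delta$ is bilinear. The linear forms $\alpha\mapsto\ell(\Delta(\alpha,s))$,
for all $\ell$ and $s$, have common kernel $R_G$. Hence $a$ of them are linearly
independent, so $G$ reads $a$ digits. Note that $\delta=(a+b)\eps$. The upper bound
follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:product}. The lower
bound is Proposition~\ref{prop:lower}.
\end{proof}

This settles the problems in Examples~\ref{ex:and} and~\ref{ex:mask}.

\begin{corollary}\label{cor:mult}
Let $G$ be multiplication in $\FF_{p^\lambda}$, where $3\lambda\eps\le1$. Then
\[
L_G(n,m)\,=\,\frac{\sqrt{mp^n}}{\lambda}\,+\,O\bigl(m^{1/3}p^{n/3}+m^{3/4}p^{n/4}\bigr).
\]
In particular, for $m=o(2^n)$, the hardest map $\FF_2^n\to\FF_2^m$ needs
$(1+o(1))\sqrt{m2^n}$ AND gates. The hardest $n$-bit S-box needs
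$\sqrt{2^n/n}+O(n^{1/3}2^{n/3})$ nonlinear multiplications in $\FF_{2^n}$.
\end{corollary}

\begin{proof}
Take $(a,b)=(2\lambda,\lambda)$. The main term is $T/\lambda$, and the error is
$O(\eps T)$. The two special cases are $\lambda=1$ and $\lambda=m=n$.
\end{proof}

We next turn to Example~\ref{ex:low}. Raising the degree of the gates from $2$
to $n/10$ gains nothing to first order.

\begin{corollary}\label{cor:low}
Let $2\le d\le n/10$, and allow every nonaffine map $\FF_2^n\to\FF_2^n$ of degree at most
$d$ as a gate. The hardest $n$-bit S-box needs $(1+o(1))\sqrt{2^{n+1}/n}$ gates.
\end{corollary}

\begin{proof}
Let $G(x)=(x_1x_2,x_2x_3,\ldots,x_nx_1)$, and let $e_i$ be the unit vectors, with
indices modulo $n$. The $i$th coordinate of $\Delta(u,e_{i+1})$ is $u_i$, and
$\Delta(e_i,e_{i+1})=e_i$. So $a=b=n$, and Theorem~\ref{thm:quadratic} gives the
upper bound.

There are at most $2^{0.47n}$ squarefree monomials of degree at most $n/10$. Hence there are
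$2^{o(n2^n)}$ sequences of at most $t$ allowed gates when $t\le2^{n/2}$. All ranks are at
most $n$, so each sequence has $D\le n^2t^2/2+o(n2^n)$ in (\ref{eq:D}).
Comparing with the $2^{n2^n}$ S-boxes gives the lower bound.
\end{proof}

\begin{remark}
In a quantum circuit, an AND costs one Toffoli gate on a clean ancilla, and it can
be erased by a measurement and Clifford gates \cite{Gid}. So for $m=o(2^n)$, a table
of $2^n$ words of $m$ bits can be read in superposition with $(1+o(1))\sqrt{m2^n}$
Toffoli gates. The SelectSwap circuit \cite{LKS} uses about twice as many. We do not
claim optimality among quantum circuits.
\end{remark}

\section{Arbitrary Gates}\label{sec6}

For a gate of higher degree, the map (\ref{eq:read}) is no longer linear. We
therefore group many copies of the gate into one. The size of the group depends on
\[
\gamma(G)\,=\,\min_{u\notin R_G}\ \min_{w\in K^B}\ \Pr_{v\in K^A}\bigl[G(v+u)-G(v)\ne w\bigr].
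\]
This number is positive. Indeed, for $u\notin R_G$, the function $\Delta(u,\cdot)$
vanishes at $0$ but not everywhere.

\begin{lemma}\label{lem:block}
Let $G$ have ranks $(a,b)$, and let $q\ge2$. There is an integer
\[
e\,=\,O\bigl(\gamma(G)^{-1}(a+\log q)\log(aq)\bigr)
\]
such that the gate $\widehat G$, formed by $q$ copies of $G$ and $e$ products on
disjoint inputs, reads $aq$ digits. Its output rank is $bq+e$.
\end{lemma}

The proof combines two standard arguments: the collision count behind the leftover
hash lemma \cite{ILL}, and the greedy construction of linear covering codes \cite{CHLL}.

\begin{proof}
Output ranks add for gates on disjoint inputs, which gives the last assertion.
Put $\rho=aq$ and $\gamma=\gamma(G)$. Let $U$ be a complement of $R_G$, so that
$|U^q|=p^\rho$. Choose vectors $s_c\in(K^A)^q$ and linear forms $\ell_c$ on
$(K^B)^q$, for $c\in[\rho]$, independently and uniformly at random. Let
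$\Phi:U^q\to K^\rho$ be given by (\ref{eq:read}), with $\Delta$ applied in each
of the $q$ blocks.

Suppose $\alpha,\alpha'\in U^q$ differ in exactly $d$ blocks. If
$\alpha_j\ne\alpha_j'$, then $\alpha_j-\alpha_j'\notin R_G$. The equation
$\Delta(\alpha_j,s)=\Delta(\alpha_j',s)$ prescribes the value of
$G(\alpha_j+s)-G(\alpha_j'+s)$, so it holds for at most a fraction $1-\gamma$ of all
$s\in K^A$. A random linear form kills a nonzero vector with probability $1/p$. Therefore
\[
\Pr\bigl[\Phi(\alpha)=\Phi(\alpha')\bigr]\,\le\,\bigl(1/p+(1-\gamma)^d\bigr)^\rho .
\]
For $d\ge d_0=\lceil\gamma^{-1}\ln(p\rho)\rceil$, this is at most
$p^{-\rho}(1+1/\rho)^\rho\le3p^{-\rho}$. At most $(qp^a)^{d_0}$ vectors $\alpha'$
differ from a given $\alpha$ in fewer than $d_0$ blocks. So the expected number of
ordered pairs with $\Phi(\alpha)=\Phi(\alpha')$ is at most $p^\rho Q$, where
$Q=3+(qp^a)^{d_0}$. Fix a choice of $\Phi$ with at most that many pairs. By
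Cauchy--Schwarz, its image has density at least $1/Q$ in $K^\rho$.

If a set $X\subseteq K^\rho$ misses a fraction $\beta$ of all points, then
$X\cup(X+w)$ misses a fraction $\beta^2$ on average over $w\in K^\rho$. Iterating,
we find $w_1,\ldots,w_e$ such that
$\Phi(U^q)+\operatorname{span}(w_1,\ldots,w_e)$ misses at most a fraction
$(1-1/Q)^{2^e}$. Take the least $e$ with $2^e>Q\rho\ln p$. It has the stated size,
and the missed fraction is below $p^{-\rho}$. Hence no point is missed.

Write $\widehat G(\alpha,x,x')=(G(\alpha_1),\ldots,G(\alpha_q),x_1x_1',\ldots,x_ex_e')$.
Let $\hat s_c=(s_c,0,(w_{1c},\ldots,w_{ec}))$, where $w_{jc}$ is the $c$th coordinate
of $w_j$. Let $\hat\ell_c$ be $\ell_c$ plus the sum of the last $e$ coordinates. With
these data, the map (\ref{eq:read}) sends $(\alpha,x,0)$ to
$\Phi(\alpha)+\sum_jx_jw_j$. It is surjective.
\end{proof}

\begin{theorem}\label{thm:general}
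Let $G$ be a gate that may depend on $n$, with ranks $(a,b)$. If each of $a$, $b$, $m$ and
$1/\gamma(G)$ is $p^{o(n)}$, then $L_G(n,m)=(1+o(1))\sqrt{2mp^n/(ab)}$.
\end{theorem}

\begin{proof}
We have $\eps=p^{-n/6+o(n)}$, so Proposition~\ref{prop:lower} gives the lower bound.
Apply Lemma~\ref{lem:block} with $q=\lceil p^{n/12}\rceil$. Then $e=o(q)$ and
$(aq+bq+e)\eps\to0$. Put $t_0=T\sqrt{2/(ab)}$. By Proposition~\ref{prop:upper}, every map
has a circuit with at most $(1+o(1))t_0/q$ copies of $\widehat G$ and $o(t_0)$ products.
By Lemma~\ref{lem:product}, a product costs $O(1)$ copies of $G$, and $\widehat G$ costs
$q+O(e)=(1+o(1))q$ copies.
\end{proof}

\begin{example}[Inversion]
Let $G(x)=x^{-1}$ on $\FF_{2^n}$, with $G(0)=0$ and $n\ge3$. For $u\ne0$ and any $w$, the
equation $G(v+u)-G(v)=w$ has at most four solutions $v$ \cite{Nyb}. Hence $a=n$,
$\gamma(G)\ge1/2$ and $n-2\le b\le n$. The hardest $n$-bit S-box therefore needs
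$(1+o(1))\sqrt{2^{n+1}/n}$ inversions.
\end{example}

\begin{remark}
The hypothesis on $\gamma(G)$ cannot be dropped. Let $p=2$ and $m=1$, and let $G$ be the OR
of $n^2$ bits, so $(a,b)=(n^2,1)$. A gate in a circuit receives at most $2^n$ different
vectors. With probability at least $1/2$, a random linear map to $\FF_2^{n+1}$ kills none
of the nonzero ones. So each gate can be replaced by an OR of $n+1$ bits.
Proposition~\ref{prop:lower} now gives $L_G(n,1)\ge(1-o(1))\sqrt{2^{n+1}/n}$, which exceeds
(\ref{eq:main}) by a factor of about $\sqrt n$.
\end{remark}

Our last theorem concerns a fixed {\em basis} $\mathcal B$ of gates $H_1,\ldots,H_N$, with
ranks $(a_i,b_i)$ and weights $\omega_i>0$. The cost of a circuit is the total weight of
its gates, and $L_{\mathcal B}(n,m)$ is the least cost that suffices for every map
$K^n\to K^m$. We define
\begin{equation}\label{eq:sigma}
\sigma(\mathcal B)\,=\,\max\Bigl\{\sum_{i,j=1}^N\max(a_ib_j,a_jb_i)\,x_ix_j\ :\
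x\in\mathbb R_{\ge0}^N,\ \sum_{i=1}^N\omega_ix_i=1\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:basis}
For every finite basis $\mathcal B$ and all $m=o(p^n)$, we have
\[
L_{\mathcal B}(n,m)\,=\,(1+o(1))\sqrt{2mp^n/\sigma(\mathcal B)} .
\]
In particular, (\ref{eq:main}) holds for every fixed gate and all $m=o(p^n)$.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $\mathcal B$. Put $\sigma=\sigma(\mathcal B)$ and
$t_0=T\sqrt{2/\sigma}$. Both $m$ and $n$ are $o(T)$.

Consider a circuit of cost at most $t\le t_0$, with $t_i$ copies of $H_i$. The first sum in
(\ref{eq:D}) is at most $\frac12\sum_{i,j}\max(a_ib_j,a_jb_i)t_it_j\le\sigma t^2/2$. The
other terms are $o(T^2)$, and there are $2^{O(T)}$ possible sequences of gates. To compute all
$p^{T^2}$ maps we thus need $t\ge(1-o(1))t_0$.

For the upper bound, let $x$ be optimal in (\ref{eq:sigma}), and discard the gates with
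$x_i=0$. Number the others so that $a_i/b_i$ is nondecreasing. Then
$\max(a_ib_j,a_jb_i)=a_ib_j$ for $j<i$. Fix integers $q,J\ge2$. By Lemmas~\ref{lem:block}
and~\ref{lem:product}, there is a gate $\widehat H_i$ of cost $\omega_iq+O(\log^2q)$ that reads
$a_iq$ digits and has output rank at least $b_iq$. Choose $M$ as in (\ref{eq:M}). Since
$\eps\to0$, we have $M=o(T)$, and $M\to\infty$ by (\ref{eq:range}).

In Theorem~\ref{thm:synthesis} we use $J$ consecutive levels for $\widehat H_1$, then $J$
levels for $\widehat H_2$, and so on. Each level for $\widehat H_i$ has
\[
M\Bigl\lceil\frac{x_it_0}{q(J-1)M}\Bigr\rceil
\]
gates. There are $J^2$ pairs of levels for two distinct gates, and $J(J-1)/2$ pairs for a single
gate. The left side of (\ref{eq:capacity}) is therefore at least
\[
t_0^2\Bigl(\sum_{j<i}a_ib_j\,x_ix_j+\frac12\sum_ia_ib_i\,x_i^2\Bigr)\,=\,\sigma t_0^2/2\,=\,T^2 .
\]
For fixed $q$ and $J$, the number (\ref{eq:overhead}) of products is bounded by a constant times
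$n^2+M+T/M$, so it is $o(T)$. The cost of rounding up is also $o(T)$. Since
$\sum_i\omega_ix_i=1$, we conclude that
\[
\limsup_{n\to\infty}\frac{L_{\mathcal B}(n,m)}{t_0}\,\le\,
\frac J{J-1}\Bigl(1+O\Bigl(\frac{\log^2q}{q}\Bigr)\Bigr).
\]
Now let $q$ and $J$ tend to infinity.
\end{proof}

\begin{example}[Small tables]
Let $p$ be odd, and let $\mathcal B$ consist of all nonaffine maps $K\to K$, with weight one.
This is an idealized model for evaluating a large table by lookups in small ones, a task that
arises in homomorphic encryption \cite{BBR}. All ranks are $(1,1)$, so $(1+o(1))\sqrt{2mp^n}$
lookups are necessary and sufficient in the worst case. The single table $x\mapsto x^2$ already
attains this.
\end{example}

\begin{example}[Mixing gates]
Let $p=2$. The gate $H_1=(x_1x_2,x_1x_3,x_2x_3,x_1x_2x_3)$ has ranks $(3,4)$, and the AND $H_2$
of twelve bits has ranks $(12,1)$. Give both weight one. Each gate alone has worst-case cost
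$(1+o(1))\sqrt{m2^n/6}$. For the two together, (\ref{eq:sigma}) maximizes $12x^2+96xy+12y^2$
subject to $x+y=1$. The maximum is $30$, so the cost falls to $(1+o(1))\sqrt{m2^n/15}$. Our
circuit first uses $H_1$ to create many rows, and then $H_2$ to read many columns.
\end{example}

Our results are asymptotic. They do not improve the counts for small S-boxes, such as the ten
multiplications for $n=8$ in \cite{CRV}, and they do not cover the range where $m$ is
proportional to $p^n$. The second-order term is also open. For $n$-bit S-boxes,
Lemma~\ref{lem:count} gives the lower bound $\sqrt{2^n/n}-O(1)$. Can the error term in
(\ref{eq:sbox}) be reduced to a polynomial in $n$?

\end{document}
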